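\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\D}{Der}
\DeclareMathOperator{\Dk}{Der_{\mathcal K}}
\DeclareMathOperator{\Slope}{Slope}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\Lipk}{{\mathrm{Lip}}_{0\mathcal K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title[Norm attainment through a derivative]{Lipschitz maps between Banach spaces which attain their norm through a derivative}
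\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $X$ and $Y$ have the Radon-Nikod\'ym property, then a generic Lipschitz map from $X$ into $Y$ has a directional derivative whose norm equals its Lipschitz constant. Even for $Y=\R$, the denseness of such maps was known only when $X=\R$. Conversely, denseness under all renormings of $X$ forces both spaces to have the Radon-Nikod\'ym property, and for separable $X$ we determine exactly when denseness holds. We also characterize the local directional Bishop-Phelps-Bollob\'as property for Lipschitz compact maps. It does not depend on the range space, it implies its version for derivatives, and it holds for every uniformly convex domain, with an estimate of optimal order for Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction \& Preliminaries}

Since the work of Lindenstrauss \cite{Lin} and Bourgain \cite{Bou}, the denseness of norm attaining operators has been closely tied to the Radon-Nikod\'ym property (RNP). We study the corresponding question for Lipschitz maps, whose norm may be attained by a derivative.

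Throughout, $X$ and $Y$ are nontrivial \textbf{real} Banach spaces, $B(x,t)$ is the closed ball with center $x$ and radius $t$, and $\widetilde X=\{(a,b)\in X^2\colon a\neq b\}$. For $f\colon X\longrightarrow Y$ and $(a,b)\in\widetilde X$, put
$$
\Delta f(a,b)=\frac{f(b)-f(a)}{\|b-a\|},\qquad \nu(a,b)=\frac{b-a}{\|b-a\|},\qquad \Slope(f)=\Delta f(\widetilde X).
$$
The Lipschitz maps vanishing at $0$ form a Banach space $\Lip(X,Y)$ under the norm $\|f\|=\sup_{\widetilde X}\|\Delta f\|$. Those for which $\Slope(f)$ is relatively compact, the \emph{Lipschitz compact maps}, form a closed subspace $\Lipk(X,Y)$.

The maps for which this supremum is a maximum are not dense in $\Lip(X,\R)$ for any $X$ \cite[Theorem 2.3]{KMS}. Godefroy, and Kadets, Mart\'in and Soloviova, proposed the following substitutes.

\begin{definition}[\cite{God}]
A map $f\in\Lip(X,Y)$ \emph{attains its norm through a derivative} at $x\in X$ in the direction $e\in S_X$ if the two-sided limit
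$$
f'(x,e)=\lim_{t\to0}\frac{f(x+te)-f(x)}{t}
$$
exists and $\|f'(x,e)\|=\|f\|$. The set of such maps is $\D(X,Y)$, and $\Dk(X,Y)=\D(X,Y)\cap\Lipk(X,Y)$.
\end{definition}

\begin{definition}[\cite{KMS,CCM}]
A map $f\in\Lip(X,Y)$ \emph{attains its norm directionally} in the direction $e\in S_X$ if there are $(a_n,b_n)\in\widetilde X$ and $z\in Y$ with $\nu(a_n,b_n)\to e$, $\Delta f(a_n,b_n)\to z$ and $\|z\|=\|f\|$. It does so \emph{locally} at $\bar x$ if, in addition, $a_n,b_n\to\bar x$.
\end{definition}

Clearly, attainment through a derivative implies local directional attainment at the same point and in the same direction.

G.~Choi, Y.~S.~Choi and Mart\'in \cite[Theorem 3.1]{CCM} proved that $\D(\R,Y)$ is dense in $\Lip(\R,Y)$ exactly when $Y$ has the RNP, and they showed that the RNP of $Y$ is necessary for every domain. They asked whether it is also sufficient, and noted that no space $X$ of dimension at least two was known for which $\D(X,\R)$ is dense. The question of sufficiency is recorded as open in \cite{Choi}, where the necessity part is extended. The RNP of $Y$ is known to give the denseness of maps attaining their norm in a much weaker sense, namely toward a vector \cite{CCJM}.

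Our answer involves the following property of the domain. All seminorms $p$ on $X$ are assumed to be continuous, and $\|p\|=\sup_{B_X}p$. We say that $x^*\in X^*$ \emph{confines} $p$ to a set $D$ if
$$
\sup_{B_X\setminus D}(p+x^*)<\sup_{B_X}(p+x^*),
$$
that is, if every maximizing sequence for $p+x^*$ on $B_X$ is eventually in $D$.

\begin{definition}
The space $X$ is \emph{seminorm dentable} if, for every seminorm $p\neq0$ and every $\eps>0$, there is $u\in S_X$ such that some functional of norm at most $\eps$ confines $p$ to $B(u,\eps)$.

It is \emph{uniformly seminorm dentable} if for every $\eps>0$ there is $\eta>0$ such that, whenever $\|p\|\leq1$, $u\in S_X$ and $p(u)>1-\eta$, some functional of norm at most $\eps$ confines $p$ to $B(u,\eps)$.
\end{definition}

The second property implies the first, and so does the RNP (Proposition \ref{prop:SD}).

In Section \ref{sec:dense} we prove that $\D(X,Y)$ is residual whenever $X$ is seminorm dentable and $Y$ has the RNP. This covers all pairs of reflexive spaces. For Lipschitz compact maps, nothing is required of $Y$. In Section \ref{sec:nec} we prove the converse for every $X$ with an equivalent locally uniformly rotund (LUR) norm, so for every separable $X$:
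$$
\D(X,Y)\text{ is dense}\iff X\text{ is seminorm dentable and }Y\text{ has the RNP.}
$$
For arbitrary spaces, we show that denseness under every renorming of $X$ is equivalent to the RNP of both $X$ and $Y$. The question of \cite{CCM} has a negative answer for $c_0$, $C[0,1]$ and $L_1[0,1]$.

Section \ref{sec:bpb} concerns the quantitative form of the problem.

\begin{definition}[\cite{KMS,CCM}]
The pair $(X,Y)$ has the \emph{local directional Bishop-Phelps-Bollob\'as property} (LDirA-BPBp) \emph{for Lipschitz maps} if for each $\eps>0$ there is $\eta>0$ with the following property. If $\|f\|=1$ and $\|\Delta f(x,y)\|>1-\eta$, then some $g$ with $\|g\|=1$ attains its norm locally directionally at a point $\bar x$ in a direction $e$, where
$$
\|g-f\|<\eps,\qquad \|e-\nu(x,y)\|<\eps,\qquad \dist(\bar x,[x,y])<\eps .
$$
The property \emph{for Lipschitz compact maps} is obtained by taking $f,g\in\Lipk(X,Y)$.
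\end{definition}

We speak of the \emph{Der-BPBp} if $g$ can be chosen to attain its norm through a derivative at $\bar x$ in the direction $e$. For uniformly convex $X$, the LDirA-BPBp was obtained in \cite[Theorem 5.3]{KMS} for $Y=\R$. It was obtained in \cite[Theorem 4.1]{CCM} for Lipschitz compact maps, provided that the pair formed by the Lipschitz-free space over $X$ and $Y$ has the Bishop-Phelps-Bollob\'as property for compact operators. We remove this hypothesis and get the Der-BPBp. In fact, for Lipschitz compact maps and all $X$ and $Y$, both properties are equivalent to the uniform seminorm dentability of $X$.

We end this section with some background. For $f\in\Lip(X,Y)$, the formula
$$
p_f(v)=\sup\left\{\frac{\|f(x+tv)-f(x)\|}{t}\colon x\in X,\ t>0\right\}
$$
defines a seminorm with $\|p_f\|=\|f\|$. For $e\in S_X$, $p_f(e)$ is the supremum of $\|\Delta f\|$ over the pairs with direction $e$. A functional $x^*$ \emph{supports} a seminorm $p$ at $e$ if $x^*\leq p$ and $x^*(e)=p(e)$. Such functionals exist by the Hahn-Banach theorem, and they satisfy $\|x^*\|\leq\|p\|$. We write $h\otimes y$ for the map $x\longmapsto h(x)y$.

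A maximum is \emph{strong} if all maximizing sequences converge to the point where it is attained. We will use Stegall's variational principle.

\begin{lemma}[\cite{Ste}]\label{lem:stegall}
Let $K$ be a nonempty bounded closed convex set with the RNP in a Banach space $Z$ (for instance, a compact one), and let $\varphi\colon K\longrightarrow\R$ be upper semicontinuous and bounded above. Then $\varphi+z^*$ has a strong maximum on $K$ for a dense set of $z^*\in Z^*$.
\end{lemma}

The modulus of convexity is $\delta_X(\theta)=\inf\{1-\frac12\|v+w\|\colon v,w\in B_X,\ \|v-w\|\geq\theta\}$. The argument for (b) and (c) below goes back to \cite{Lin}.

\begin{prop}\label{prop:SD}
Let $X$ be a Banach space.
\begin{enumerate}
\item[\textup{(a)}] If $X$ has the RNP, then it is seminorm dentable.
\item[\textup{(b)}] The same holds if $B_X$ is the closed convex hull of a set of uniformly strongly exposed points.
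\item[\textup{(c)}] If $\|p\|\leq 1$, $u\in S_X$ and $p(u)>1-2\eps\delta_X(\theta)$, then a functional of norm $\eps$ confines $p$ to $B(u,\theta)$. Hence uniformly convex spaces are uniformly seminorm dentable.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{lem:stegall} to $p$ on $B_X$. The maximum is at least $\|p\|>0$ by symmetry, so it is attained on $S_X$.

For the rest, suppose that $u^*\in S_{X^*}$ satisfies $u^*(u)=1$ and $u^*\leq1-\alpha$ on $B_X\setminus B(u,\theta)$. If $p(u)>\|p\|-\eps\alpha$, then $\eps u^*$ confines $p$ to $B(u,\theta)$. In (b), one value of $\alpha$ serves for all $u$ in a set on which $p$ has supremum $\|p\|$. In (c), we may take $\alpha=2\delta_X(\theta)$.
\end{proof}

\section{Denseness of maps attaining their norm through a derivative}\label{sec:dense}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a seminorm dentable Banach space (for instance, one with the RNP) and let $Y$ be a Banach space. Then $\Dk(X,Y)$ is residual in $\Lipk(X,Y)$, and the following are equivalent:
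\begin{enumerate}
\item[\textup{(i)}] $Y$ has the RNP.
\item[\textup{(ii)}] $\D(X,Y)$ is residual in $\Lip(X,Y)$.
\item[\textup{(iii)}] $\D(X,Y)$ is dense in $\Lip(X,Y)$.
\end{enumerate}
\end{theorem}

Let $E$ denote either $\Lip(X,Y)$ or $\Lipk(X,Y)$. We call $E$ \emph{admissible} if it is the latter space or if $Y$ has the RNP.

Successive perturbations can make the pairs of almost maximal slope accumulate at one point. This controls the map only along a sequence of scales, whereas a derivative involves all of them. The next result bridges this gap, and it needs no assumption on the spaces. Write
$$
\omega_f(x,t)=\frac{\diam f(B(x,t))}{2t}\qquad(x\in X,\ t>0).
$$
Then $\omega_f\leq\|f\|$ and $|\omega_f-\omega_g|\leq\|f-g\|$, and $\omega_f(\cdot,t)$ is continuous.

\begin{prop}\label{prop:scales}
Let $X$ and $Y$ be arbitrary. For every $g$ in a dense $G_\delta$ subset of $E$, there is $x\in X$ such that $\lim_{t\to0^+}\omega_g(x,t)=\|g\|$.
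\end{prop}

We need some terminology and two lemmas. A sequence $(a_n,b_n)\in\widetilde X$ is \emph{norming} for $f$ if $\|\Delta f(a_n,b_n)\|\to\|f\|$. A set $A$ of pairs \emph{carries} $f$ if
$$
\sup\{\|\Delta f(a,b)\|\colon(a,b)\in\widetilde X\setminus A\}<\|f\|,
$$
where $\sup\emptyset=0$. For $f\neq0$, this means that every norming sequence is eventually in $A$. The maps carried by a fixed set form an open set.

All our perturbations rely on one observation. Let $h\in\Lip(X,\R)$ with $\Delta h(x,y)\geq0$, and choose $y_0\in S_Y$ with $\Delta f(x,y)=\|\Delta f(x,y)\|y_0$. If $f\in E$, then $g=f+h\otimes y_0$ belongs to $E$ and
\begin{equation}\label{eq:pert}
\|\Delta g(x,y)\|=\|\Delta f(x,y)\|+\Delta h(x,y),\qquad \|\Delta g\|\leq\|\Delta f\|+|\Delta h|\ \text{ on }\widetilde X .
\end{equation}
Note also that $(x,y)$ can be replaced by an arbitrarily short pair in $[x,y]$, with the same direction, without decreasing $\|\Delta f(x,y)\|$. It suffices to subdivide the segment.

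The first lemma is the localization device of \cite{KMS} and \cite[Lemma 4.3]{CCM}.

\begin{lemma}\label{lem:tent}
Let $(x,y)\in\widetilde X$, $\ell=\|y-x\|$ and $D=B(x,3\ell)$. There is $h\in\Lip(X,\R)$ with $\|h\|=\Delta h(x,y)=1$ and $|\Delta h|\leq\frac12$ outside $D\times D$.
\end{lemma}

\begin{proof}
Take $h(w)=\min\{\|w-x\|,\ell\}-\min\{\|x\|,\ell\}$. If $|\Delta h(a,b)|>\frac12$, then $\|b-a\|<2\ell$ and one of $a,b$ lies in $B(x,\ell)$.
\end{proof}

The second lemma is the key step. For $0<\eta<1$ and $r>0$, let
$$
A(f,\eta,r)=\bigl\{(a,b)\in\widetilde X\colon\omega_f(a,t)\geq(1-\eta)\|f\|\ \text{ whenever }\|b-a\|\leq t\leq r\bigr\}.
$$
The triangle inequality gives
\begin{equation}\label{eq:stable}
A(f,\eta,r)\subset A(g,\eta+2\sigma,r)\qquad\text{if }\|g-f\|\leq\sigma\|g\|\text{ and }\eta+2\sigma<1.
\end{equation}
We construct a function which is steeper on a given good pair than on any pair outside this set. Controlling intermediate scales by a maximal inequality is an idea from Preiss's work \cite{Pre}, and defining a function by an extremal problem over paths is reminiscent of \cite{ACP}.

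\begin{lemma}\label{lem:key}
Let $\|f\|=1$, $0<\eta<1$ and $\kappa=\eta/24$. Suppose that $\|\Delta f(x,y)\|\geq1-\kappa$, and put $\ell=\|y-x\|$ and $r=\ell/16$. Then there is $h\in\Lip(X,\R)$ with $\|h\|\leq1$ such that
$$
\Delta h(x,y)\geq1-\frac\kappa2\qquad\text{and}\qquad|\Delta h|\leq1-\kappa\ \text{ outside }A(f,\eta,r).
$$
\end{lemma}

\begin{proof}
Call $(a,b)\in\widetilde X$ \emph{cheap} if $(a,b)$ or $(b,a)$ is not in $A(f,\eta,r)$. The \emph{cost} of a pair is $(1-\kappa)\|b-a\|$ if it is cheap, and $\|b-a\|$ otherwise. Let $d(a,b)$ be the infimum of the total cost of the finite chains from $a$ to $b$. This is a pseudometric. The function $h=d(x,\cdot)-d(x,0)$ satisfies $\|h\|\leq1$, and $|\Delta h|\leq1-\kappa$ on cheap pairs. It remains to prove that $d(x,y)\geq(1-\kappa/2)\ell$.

Consider a chain from $x$ to $y$ of length $L\geq\ell$, whose cheap links have total length $L_0$. Its cost is $L-\kappa L_0\geq(1-\kappa)L$, so we may assume that $L\leq\ell/(1-\kappa)\leq(1+2\kappa)\ell$. It is enough to show that $L_0\leq\ell/2$.

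Let $\gamma\colon[0,L]\longrightarrow X$ be the arc length parametrization of the corresponding polygonal path. Choose $y^*\in S_{Y^*}$ with $y^*(\Delta f(x,y))\geq1-\kappa$. The function $\Phi(s)=s-y^*(f(\gamma(s)))$ is nondecreasing, and
$$
\Phi(L)-\Phi(0)\leq(1+2\kappa)\ell-(1-\kappa)\ell=3\kappa\ell .
$$
By definition, the parameter interval of each cheap link is contained in an interval $J=[s-t,s+t]$ such that $s$ is one of the endpoints of the former, $t\leq r$, and $\omega_f(\gamma(s),t)<1-\eta$.

If $J\not\subset[0,L]$, then the parameter interval lies in $[0,2r]\cup[L-2r,L]$. These links have total length at most $4r=\ell/4$.

If $J\subset[0,L]$, then $\gamma(s\pm t)\in B(\gamma(s),t)$, and therefore
$$
\Phi(s+t)-\Phi(s-t)\geq2t-2t\,\omega_f(\gamma(s),t)>\eta|J|.
$$
From the finitely many intervals $J$ of this second kind, extract a minimal subfamily with the same union. No point belongs to three of its members, so their lengths add up to at most $2\cdot3\kappa\ell/\eta=\ell/4$. Hence $L_0\leq\ell/2$.
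\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
For $k\in\N$, define
\begin{align*}
U_k&=\{g\in E\colon g\text{ is carried by }A(g,\eta,r)\text{ for some }0<\eta<1/k\text{ and }r>0\},\\
V_k&=\{g\in E\colon g\text{ is carried by }D\times D\text{ for some }D\subset X\text{ with }\diam D<1/k\}.
\end{align*}
Both sets are open, the first by \eqref{eq:stable}, and both are invariant under multiplication by positive scalars. To see that they are dense, fix $f\in S_E$ and $0<\eps<1/(3k)$.

Put $\eta=\eps$ and $\kappa=\eta/24$, and choose $(x,y)$ with $\|\Delta f(x,y)\|>1-\eps\kappa/2$. Take $h$ and $r$ from Lemma \ref{lem:key} and set $g=f+\eps h\otimes y_0$. By \eqref{eq:pert},
$$
\|g\|>1-\frac{\eps\kappa}2+\eps\Bigl(1-\frac\kappa2\Bigr)=1+\eps(1-\kappa),
$$
while $\|\Delta g\|\leq1+\eps(1-\kappa)$ outside $A(f,\eta,r)$. Thus $g$ is carried by $A(f,\eta,r)$, which is contained in $A(g,3\eps,r)$ by \eqref{eq:stable}. So $g\in U_k$ and $\|g-f\|\leq\eps$.

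Next, choose $(x,y)$ with $\|\Delta f(x,y)\|>1-\eps/2$ and $\|y-x\|<1/(6k)$, and take $h$ and $D$ from Lemma \ref{lem:tent}. The map $g=f+\eps h\otimes y_0$ satisfies $\|g\|>1+\eps/2$, while $\|\Delta g\|\leq1+\eps/2$ outside $D\times D$. So $g\in V_k$.

Finally, let $g\in\bigcap_k(U_k\cap V_k)$ and let $(a_n,b_n)$ be norming for $g$. Since $g\in V_k$ for all $k$, the points $a_n$ and $b_n$ converge to a common limit $x$. Fix $k$ and let $r$ witness that $g\in U_k$. For each $0<t\leq r$, we have $\omega_g(a_n,t)\geq(1-1/k)\|g\|$ for all large $n$. Hence $\omega_g(x,t)\geq(1-1/k)\|g\|$ for all $0<t\leq r$.
\end{proof}

We now control the directions and the slopes of norming sequences. The rank-one perturbations used for this are classical \cite{Bou,Ste}, and part (b) below is the argument of \cite{CCJM}.

\begin{lemma}\label{lem:linear}
Let $0\neq f\in E$.
\begin{enumerate}
\item[\textup{(a)}] If $x^*$ confines $p_f$ to $D$, then there is $y_0\in S_Y$ such that $f+x^*\otimes y_0$ is carried by $\nu^{-1}(D\cup-D)$.
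\item[\textup{(b)}] If $E$ is admissible, then $f$ can be approximated by maps $g\in E\setminus\{0\}$ for which there is $z\in Y$ with $\dist(\Delta g(a_n,b_n),\{\pm z\})\to0$ along every norming sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M'$ be the supremum of $p_f+|x^*|$ on $B_X\setminus(D\cup-D)$. By symmetry and the hypothesis, there is $e\in S_X$ with $x^*(e)\geq0$ and $p_f(e)+x^*(e)>M'$. Choose $(x,y)$ with $\nu(x,y)=e$ and $\|\Delta f(x,y)\|+x^*(e)>M'$. By \eqref{eq:pert}, the map $g=f+x^*\otimes y_0$ satisfies $\|g\|>M'$, and $\|\Delta g\|\leq M'$ outside $\nu^{-1}(D\cup-D)$.

(b) The closed convex hull $K$ of $\Slope(f)$ is symmetric and has the RNP. By Lemma \ref{lem:stegall}, there is $y^*\in Y^*$ of arbitrarily small norm such that $\|\cdot\|+y^*$ has a strong maximum $M$ on $K$, at a point $w_0$. By symmetry, $M\geq\|f\|>0$ and $y^*(w_0)\geq0$. Put $T=\mathrm{Id}+y^*\otimes(w_0/\|w_0\|)$ and $g=T\circ f$. Then $\|g-f\|\leq\|y^*\|\|f\|$ and
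$$
\|g\|=\sup_{w\in K}\|Tw\|\geq\|Tw_0\|=M .
$$
Since $\|Tw\|\leq\|w\|+|y^*(w)|\leq M$ on $K$, every norming sequence for $g$ satisfies $\dist(\Delta f(a_n,b_n),\{\pm w_0\})\to0$. Take $z=Tw_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii)$\Rightarrow$(iii) is Baire's theorem, and (iii)$\Rightarrow$(i) holds for every $X$ by \cite[Corollary 3.4]{CCM}. We must show that $\D(X,Y)\cap E$ is residual in $E$ when $E$ is admissible.

Let $W_k$ be the set of all $g\in E$ carried by $\nu^{-1}(D\cup-D)$ for some $D\subset X$ with $\diam D<1/k$. Let $Z_k$ be the set of all $g\in E$ carried by $(\Delta g)^{-1}(D\cup-D)$ for some $D\subset Y$ with $\diam D<1/k$. These sets are open (for $Z_k$, enlarge $D$ slightly). They are dense by Lemma \ref{lem:linear} and the seminorm dentability of $X$.

Let $g$ belong to all of them and to the set given by Proposition \ref{prop:scales}, and let $x$ be the corresponding point. Along any norming sequence, the directions and the slopes are Cauchy up to sign. By interlacing two such sequences, we see that there are $u\in S_X$ and $z\in Y$, with $\|z\|=\|g\|>0$, such that
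\begin{equation}\label{eq:unique}
\dist(\nu(a_n,b_n),\{\pm u\})\to0\quad\text{and}\quad\dist(\Delta g(a_n,b_n),\{\pm z\})\to0
\end{equation}
for every norming sequence.

As $t\to0^+$, we can choose $a_t,b_t\in B(x,t)$ with $\|g(b_t)-g(a_t)\|=2t\|g\|-o(t)$. Both $\|g(b_t)-g(x)\|$ and $\|g(a_t)-g(x)\|$ are at most $t\|g\|$, so both equal $t\|g\|-o(t)$. Consequently, the pairs $(x,a_t)$ and $(x,b_t)$ have length $t-o(t)$ and are norming as $t\to0^+$. By \eqref{eq:unique}, each of $a_t$ and $b_t$ has the form $x\pm tu+o(t)$. The signs are opposite for small $t$, because $\|b_t-a_t\|=2t-o(t)$. Hence
$$
\|g(x+tu)-g(x-tu)\|=2t\|g\|-o(t).
$$
In terms of $q(t)=(g(x+tu)-g(x))/t$, this says that $\|q(t)+q(-t)\|\to2\|g\|$. Each $q(t)$ is a slope of $g$. Therefore $\|q(t)\|\to\|g\|$ as $t\to0$, and \eqref{eq:unique} gives $\dist(q(t),\{\pm z\})\to0$. Since $q$ is continuous away from $0$ and $z\neq0$, both one-sided limits of $q$ at $0$ exist and belong to $\{\pm z\}$. Their sum is not zero, so they coincide. Thus $g'(x,u)=\pm z$.
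\end{proof}

By \cite{Fitz}, a function $f\in\Lip(X,\R)$ with $|f'(x,e)|=\|f\|$ is Fr\'echet differentiable at $x$ whenever the norm of $X$ is Fr\'echet differentiable at $e$. This gives the following.

\begin{cor}
If $X$ has the RNP and a Fr\'echet differentiable norm, then a generic $f\in\Lip(X,\R)$ has a Fr\'echet derivative of norm $\|f\|$ at some point.
\end{cor}

\section{Necessary conditions on the domain space}\label{sec:nec}

The following two results show that the hypothesis of Theorem \ref{thm:main} is the right one, both isometrically and isomorphically.

\begin{theorem}\label{thm:char}
Let $X$ have an equivalent LUR norm (for instance, let $X$ be separable), and let $Y$ be a Banach space.
\begin{enumerate}
\item[\textup{(a)}] $\D(X,Y)$ is dense in $\Lip(X,Y)$ if and only if $X$ is seminorm dentable and $Y$ has the RNP.
\item[\textup{(b)}] $\Dk(X,Y)$ is dense in $\Lipk(X,Y)$ if and only if $X$ is seminorm dentable.
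\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:iso}
For arbitrary Banach spaces $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $X$ and $Y$ have the RNP.
\item[\textup{(ii)}] $\D(Z,Y)$ is dense in $\Lip(Z,Y)$ for every renorming $Z$ of $X$.
\end{enumerate}
Moreover, if $\D(X,Y)$ is dense in $\Lip(X,Y)$, then $X$ has Lindenstrauss' property A, that is, norm attaining operators from $X$ into any Banach space are dense.
\end{theorem}

The proofs use functions which oscillate as much as possible along a dense family of segments. Baire category arguments of this kind appear in \cite{PT,BW}. We include the details because $X$ need not be separable.

\begin{lemma}\label{lem:zigzag}
Let $Q$ be an equivalent norm on $X$. There are $\varphi\in\Lip(X,\R)$ with $p_\varphi=Q$ and a dense set $\mathcal D\subset\widetilde X$ such that, for each $(a,b)\in\mathcal D$,
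$$
\Bigl|\frac{d}{dt}\varphi\bigl(a+t(b-a)\bigr)\Bigr|=Q(b-a)\qquad\text{for almost every }t\in[0,1].
$$
\end{lemma}

\begin{proof}
In this proof, all distances are measured with $Q$. We first find a dense set $\mathcal D=\bigcup_n\mathcal D_n$ such that the segments determined by each $\mathcal D_n$ have bounded lengths and mutual distances at least some $s_n>0$.

If $X$ is separable, take singletons. Otherwise, let $\mathfrak m$ be the density character of $X$ and let $\{(a_\xi,b_\xi)\colon\xi<\mathfrak m\}$ be dense in $\widetilde X$. By Riesz's lemma, we can choose recursively unit vectors $w_\xi$ at distance at least $1/2$ from the closed span of $\{a_\zeta,b_\zeta\colon\zeta\leq\xi\}\cup\{w_\zeta\colon\zeta<\xi\}$, which is a proper subspace. For fixed $j\in\N$, the segments $[a_\xi,b_\xi]+w_\xi/j$ have mutual distances at least $1/(2j)$. The pairs of endpoints, for all $j$ and $\xi$, form a dense set. It remains to split each of these families according to length.

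Let $\mathcal M$ be the complete metric space of bounded $1$-Lipschitz functions on $X$, with the uniform distance. Let $G_{n,k}$ consist of those functions whose variation along each segment of $\mathcal D_n$ is at least its length minus $1/k$. We claim that $G_{n,k}$ has dense interior.

The functions $\psi\in\mathcal M$ with Lipschitz constant $L<1$ are dense, so fix one of them. Let $0<\sigma\leq(1-L)s_n/2$, and choose $N$ so that every segment of $\mathcal D_n$ splits into $N$ equal pieces of length at most $\sigma$. On each piece, let $\psi_0$ agree with $\psi$ at the endpoints, and have slope first $1$ and then $-1$. Then $|\psi_0-\psi|\leq\sigma$, so $\psi_0$ is $1$-Lipschitz on the union of the segments by the choice of $\sigma$. Extend it to a $1$-Lipschitz function $\psi_1$ on $X$ by McShane's theorem, and put
$$
\psi_2=\max\{\psi-\sigma,\min\{\psi+\sigma,\psi_1\}\}\in\mathcal M .
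$$
This function is within $\sigma$ of $\psi$ and equals $\psi_0$ on the segments. On each segment, a partition into at most $2N$ intervals shows that its variation equals the length. Hence every element of $\mathcal M$ within $1/(4Nk)$ of $\psi_2$ belongs to $G_{n,k}$, which proves the claim.

Take a function in $\bigcap_{n,k}G_{n,k}$ and subtract its value at $0$. The resulting $\varphi$ is $1$-Lipschitz, and its variation along each segment of $\mathcal D$ equals the length. This gives the assertion about derivatives. Finally, $p_\varphi\leq Q$, with equality on a dense set.
\end{proof}

Such oscillations survive small perturbations, and this turns norm attainment near $\varphi$ into a linear statement.

\begin{lemma}\label{lem:rigid}
Let $Q$ be a norm on $X$ with $Q\geq\frac14\|\cdot\|$ and $\|Q\|=1$. There is $f\in\Lipk(X,Y)$ with $p_f=Q$ and the following property. If $0<\eps\leq1/24$, $\|g-f\|\leq\eps$ and $g\in\Lip(X,Y)$ attains its norm directionally in the direction $e$, then $Q+x^*$ attains its maximum on $B_X$ at $e$ for some $x^*$ with $\|x^*\|\leq30\eps$.
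\end{lemma}

\begin{proof}
Let $f=\varphi\otimes y_0$, with $\varphi$ from Lemma \ref{lem:zigzag} and $y_0\in S_Y$. Let $z$ be the limit of the slopes of $g$ in the definition of directional attainment. Choose $z^*\in S_{Y^*}$ with $|z^*(z)|=\|g\|$ and $z^*(y_0)\geq0$. Then $\psi=z^*\circ g$ satisfies
$$
p_\psi(e)=\|\psi\|=\|g\|\geq1-\eps\qquad\text{and}\qquad\|\psi-z^*(y_0)\varphi\|\leq\eps .
$$
Thus $z^*(y_0)\geq1-2\eps$, and so $\|\psi-\varphi\|\leq3\eps$. Put $\tau=12\eps\leq\frac12$ and $k=\psi-(1-\tau)\varphi$. Then $\|k\|\leq15\eps$.

Let $(a,b)\in\mathcal D$ and $v=b-a$, and use primes for derivatives along $t\mapsto a+tv$. Almost everywhere, $|\varphi'|=Q(v)$ and $|\psi'-\varphi'|\leq3\eps\|v\|\leq\tau Q(v)$. Hence $\psi'$ has the sign of $\varphi'$ and modulus at least $(1-\tau)Q(v)$, which yields
$$
|k'|=|\psi'|-(1-\tau)Q(v)\leq\|\psi\|\,\|v\|-(1-\tau)Q(v).
$$
Integrating and using the denseness of $\mathcal D$, we get
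$$
p_k+(1-\tau)Q\leq\|\psi\|\,\|\cdot\|\qquad\text{on }X.
$$
Equality holds at $e$, because $\|\psi\|=p_\psi(e)\leq p_k(e)+(1-\tau)Q(e)$. It suffices to take $x^*=k^*/(1-\tau)$, where $k^*$ supports $p_k$ at $e$.
\end{proof}

The auxiliary seminorm $r$ in the next lemma will force maximizing sequences to concentrate. This use of rotundity comes from \cite{Lin}.

\begin{lemma}\label{lem:confine}
Let $0<\eps\leq1/250$, and let $p$ and $r$ be seminorms with $\frac34\leq\|p\|\leq1$ and $\|r\|\leq\eps$. There is $f\in\Lipk(X,Y)$ with $\|f\|=1$, $p_f\geq p/(1+\|r\|)$ and the following property. Suppose that $\|g-f\|\leq\eps$, that $g\in\Lip(X,Y)$ attains its norm directionally in the direction $e$, and that $r^*$ supports $r$ at $e$. Then there is $w^*\in X^*$ with $\|w^*\|\leq61\eps$ such that $p+w^*$ attains its maximum on $B_X$ at $e$, and every maximizing sequence $(v_n)$ satisfies
\begin{equation}\label{eq:conc}
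\|v_n\|\longrightarrow1\qquad\text{and}\qquad r(v_n)-r^*(v_n)\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=\max\{p,\frac12\|\cdot\|\}$ and $N=\|P+r\|\in[\frac34,1+\|r\|]$. Let $f$ and $x^*$ be given by Lemma \ref{lem:rigid} for $Q=(P+r)/N$, and set $w^*=Nx^*+r^*$. Then $\|w^*\|\leq61\eps<\frac14$. The function
$$
P+r+Nx^*=P+w^*+(r-r^*)
$$
attains its maximum $M$ on $B_X$ at $e$, and $M\geq N\geq\frac34$ by symmetry. Hence $P(e)=M-w^*(e)>\frac12$, so that $P(e)=p(e)$ and $(p+w^*)(e)=M$. On the other hand, $p+w^*+(r-r^*)\leq M$ on $B_X$ and $r-r^*\geq0$. All the assertions follow, the first limit in \eqref{eq:conc} by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
In view of Theorem \ref{thm:main}, it suffices to show that either denseness assumption makes $X$ seminorm dentable. Let $\|p\|=1$ and $0<\eps\leq1/250$, and let $r$ be an equivalent LUR norm with $\|r\|\leq\eps$. Apply Lemma \ref{lem:confine}, choosing $g\in\D(X,Y)$ with $\|g-f\|\leq\eps$.

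Given a maximizing sequence $(v_n)$ for $p+w^*$, put $u_n=v_n/r(v_n)$ and $u=e/r(e)$. By \eqref{eq:conc}, $r(u_n+u)\geq r^*(u_n+u)\to2$. Since $r$ is LUR, $u_n\to u$, and then $v_n\to e$ because $\|v_n\|\to1$. So $w^*$ confines $p$ to every ball centered at $e$. As $\|w^*\|\leq61\eps$ and $\eps$ is arbitrarily small, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Suppose that $\D(X,Y)$ is dense, and let $T$ be a linear operator of norm one defined on $X$. Apply Lemma \ref{lem:confine} with $p=\|T(\cdot)\|$ and $r=0$. We get $w^*$ of arbitrarily small norm such that $p+w^*$ attains its maximum on $B_X$ at some $e$. By symmetry, $w^*(e)\geq0$, and $Te\neq0$ because $w^*$ is small. The operator $S=T+w^*\otimes(Te/\|Te\|)$ satisfies
$$
\|Sv\|\leq p(v)+|w^*(v)|\leq p(e)+w^*(e)=\|Se\|\qquad(v\in B_X).
$$
Hence $X$ has property A.

By the theorem of Bourgain and Huff \cite{Bou,Huff}, a space with property A in every equivalent norm has the RNP. Together with Theorem \ref{thm:main}, this proves (ii)$\Rightarrow$(i). The converse is also given by Theorem \ref{thm:main}.
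\end{proof}

The spaces $c_0$, $C[0,1]$ and $L_1[0,1]$ fail property A \cite{Lin}. On the other hand, every separable space can be renormed to have property $\alpha$ \cite{Sch}, which implies the hypothesis of Proposition \ref{prop:SD}.(b). We obtain the following.

\begin{cor}
If $X$ is $c_0$, $C[0,1]$ or $L_1[0,1]$, then $\D(X,Y)$ is not dense in $\Lip(X,Y)$ for any $Y$. However, every separable Banach space has a renorming $Z$ such that $\D(Z,Y)$ is residual in $\Lip(Z,Y)$ for all $Y$ with the RNP.
\end{cor}

We do not know whether the LUR renorming can be omitted from Theorem \ref{thm:char}. It is not used anywhere else.

\section{Bishop-Phelps-Bollob\'as properties for Lipschitz maps}\label{sec:bpb}

For the quantitative problem, we can give a characterization which is valid for all spaces.

\begin{theorem}\label{thm:bpb}
For Banach spaces $X$ and $Y$, the following are equivalent:
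\begin{enumerate}
\item[\textup{(i)}] $(X,Y)$ has the Der-BPBp for Lipschitz compact maps.
\item[\textup{(ii)}] $(X,Y)$ has the LDirA-BPBp for Lipschitz compact maps.
\item[\textup{(iii)}] $X$ is uniformly seminorm dentable.
\end{enumerate}
Moreover, $(X,Y)$ has the Der-BPBp for Lipschitz maps if and only if $X$ is uniformly seminorm dentable and $Y$ has the RNP.
\end{theorem}

The positive part is contained in the following lemma.

\begin{lemma}\label{lem:bpb}
Let $X$ be seminorm dentable, let $E$ be admissible, and let $0<\eps\leq1$, $0<\eta\leq\eps/24$ and $\theta,\rho>0$. Let $f\in S_E$, $\|\Delta f(x,y)\|>1-\eta$ and $u=\nu(x,y)$. Assume that every seminorm $p$ with $\|p\|\leq1$ and $p(u)>1-\eta$ is confined to $B(u,\theta)$ by a functional of norm at most $\eps/24$. Then there are $g\in S_E$, $\bar x\in X$ and $e\in S_X$ such that
\begin{equation}\label{eq:bpb}
\|g'(\bar x,e)\|=1,\quad\|g-f\|<\eps,\quad\|e-u\|\leq\theta,\quad\dist(\bar x,[x,y])<\rho .
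\end{equation}
\end{lemma}

\begin{proof}
By subdividing, we may assume that $\|y-x\|<\rho/3$. Take $h$ and $D$ from Lemma \ref{lem:tent}, and put
$$
f_1=\Bigl(1-\frac\eps3\Bigr)f+\frac\eps3\,h\otimes y_0,
$$
with $y_0$ as in \eqref{eq:pert}. Then $\|f_1\|\leq1$, $\|f_1-f\|\leq2\eps/3$ and $p_{f_1}(u)\geq\|\Delta f_1(x,y)\|>1-\eta$. Also, $\|\Delta f_1\|\leq1-\eps/6$ outside $D\times D$.

By the hypothesis and Lemma \ref{lem:linear}.(a), there is $f_2\in E$ with $\|f_2-f_1\|\leq\eps/24$ which is carried by $C=\nu^{-1}(B(u,\theta)\cup B(-u,\theta))$. It is also carried by $D\times D$, since $\|f_2\|>1-\eps/12$ while $\|\Delta f_2\|\leq1-\eps/8$ outside this set.

By Theorem \ref{thm:main}, there is $g_0\in E\cap\D(X,Y)$ with $\|g_0-f_2\|<\eps/24$, so close to $f_2$ that it is still carried by both sets. We have $\|g_0-f\|<3\eps/4$ and $\bigl|\|g_0\|-1\bigr|<\eps/8$. Hence $g=g_0/\|g_0\|$ satisfies $\|g-f\|<\eps$.

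Let $\|g'(\bar x,e)\|=1$. The sequence $(\bar x,\bar x+e/n)$ is norming for $g$, so it is eventually in $C\cap(D\times D)$. Thus $\bar x\in D$ and, after changing the sign of $e$ if necessary, $\|e-u\|\leq\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bpb}]
(i)$\Rightarrow$(ii) is immediate. Lemma \ref{lem:bpb} with $\theta=\eps/24$ gives (iii)$\Rightarrow$(i), and also the sufficiency in the last assertion.

(ii)$\Rightarrow$(iii). Let $0<\eps\leq1/250$ and take the corresponding $\eta\leq1/4$ from (ii). Suppose that $\|p\|\leq1$, $u\in S_X$ and $p(u)>1-\eta/2$. Choose $u^*\in S_{X^*}$ with $u^*(u)=1$, and define
$$
r(v)=c\max\Bigl\{|u^*(v)|,\ \frac1{3\eps}\|v-u^*(v)u\|\Bigr\},
$$
where $c>0$ is so small that $\|r\|\leq\min\{\eps,\eta/2\}$. The map $f$ given by Lemma \ref{lem:confine} satisfies $p_f(u)>1-\eta$. By (ii), some $g$ with $\|g-f\|<\eps$ attains its norm directionally in a direction $e$ with $\|e-u\|<\eps$.

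Now $u^*(e)>2/3$ and $\|e-u^*(e)u\|<2\eps$, so $r^*=cu^*$ supports $r$ at $e$. Take $w^*$ from Lemma \ref{lem:confine}, and let $(v_n)$ be a maximizing sequence for $p+w^*$. The second limit in \eqref{eq:conc} gives
$$
\liminf_n u^*(v_n)\geq0\qquad\text{and}\qquad\limsup_n\|v_n-u^*(v_n)u\|\leq3\eps .
$$
Since $\|v_n\|\to1$, it follows that $\liminf_nu^*(v_n)\geq1-3\eps$, and so $\limsup_n\|v_n-u\|\leq6\eps$. Thus $w^*$ confines $p$ to $B(u,7\eps)$, and $\|w^*\|\leq61\eps$. This proves (iii).

The compactness of $g$ was not used, so the Der-BPBp for Lipschitz maps also implies (iii). It implies as well that $\D(X,Y)$ is dense, and hence that $Y$ has the RNP.
\end{proof}

For $0<\theta\leq1$ we have $\delta_X(\theta)\leq1/2$. So Lemma \ref{lem:bpb} and Proposition \ref{prop:SD}.(c) yield an explicit estimate, which depends neither on $Y$ nor on $\rho$.

\begin{cor}\label{cor:uc}
Let $X$ be uniformly convex, let $E$ be admissible, and let $0<\eps,\theta\leq1$ and $\rho>0$. If $f\in S_E$ and
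$$
\|\Delta f(x,y)\|>1-\frac{\eps\,\delta_X(\theta)}{12},
$$
then there are $g\in S_E$, $\bar x\in X$ and $e\in S_X$ satisfying \eqref{eq:bpb} with $u=\nu(x,y)$.
\end{cor}

In the opposite direction, suppose that $X$ is finite-dimensional and uniformly seminorm dentable. Taking $p=\|\cdot\|$ shows that the extreme points of $B_X$ are dense in $S_X$, because the convex function $p+x^*$ attains its maximum at one of them. This gives the next result.

\begin{cor}
If $\dim X=2$, then $(X,Y)$ has the LDirA-BPBp for Lipschitz compact maps if and only if $X$ is strictly convex.
\end{cor}

For a Hilbert space $H$ we have $\delta_H(\theta)\geq\theta^2/8$, so Corollary \ref{cor:uc} applies to slopes of norm greater than $1-\eps\theta^2/96$. This order is optimal in both variables.

\begin{prop}\label{prop:hilbert}
Let $H$ be a Hilbert space with $\dim H\geq2$, and let $u\in S_H$, $0<\eps\leq1/90$ and $0<\theta\leq1/4$. For every $Y$, there are $f\in\Lipk(H,Y)$ and $(x,y)\in\widetilde H$ with
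$$
\|f\|=1,\qquad\nu(x,y)=u,\qquad\|\Delta f(x,y)\|>1-500\,\eps\theta^2,
$$
such that no $g\in\Lip(H,Y)$ with $\|g-f\|\leq\eps$ attains its norm directionally in a direction $e$ with $\|e-u\|\leq\theta$.
\end{prop}

\begin{proof}
Put $\beta=2\theta$ and $\lambda=60\eps\leq2/3$. Let $m$ be the $\pi$-periodic function given by
$$
m(t)=\begin{cases}1-\lambda\beta^2\bigl(1+\cos(t/\beta)\bigr)&\text{if }|t|\leq\pi\beta,\\ 1&\text{if }\pi\beta\leq|t|\leq\pi/2 .\end{cases}
$$
It is even, $C^1$ and piecewise $C^2$, with $2/3\leq m\leq1$ and $|m''|\leq2/3$. Since $m+m''\geq0$, the formula $N(s\cos t,s\sin t)=s\,m(t)$, for $s\geq0$, defines a norm on $\R^2$. This norm is invariant under changes of sign of the coordinates, so
$$
Q(v)=N\bigl(\langle v,u\rangle,\|v-\langle v,u\rangle u\|\bigr)
$$
is a norm on $H$. It satisfies $\|Q\|=1$, $Q\geq\frac23\|\cdot\|$ and $Q(u)=1-480\eps\theta^2$. Take $f$ from Lemma \ref{lem:rigid}. The pair $(x,y)$ exists because $p_f=Q$.

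Suppose that there were $g$ and $e$ as in the statement. Write $e=u\cos t_0+w\sin t_0$, where $w$ is a unit vector orthogonal to $u$ and $0\leq t_0\leq\pi\theta/2\leq\beta$. By Lemma \ref{lem:rigid}, there is $x^*$ with $\|x^*\|\leq30\eps$ such that
$$
t\longmapsto m(t)+x^*(u\cos t+w\sin t)
$$
has a maximum at $t_0$. Hence $m''(t_0)\leq x^*(e)\leq30\eps$. But $m''(t_0)\geq\lambda\cos1>30\eps$, a contradiction.
\end{proof}

\begin{remark}
Letting $\theta\to0$ in Proposition \ref{prop:hilbert}, we see that the direction cannot be kept fixed, even for real functions on the Euclidean plane. Consequently, Theorem 4.5 of the arXiv version of \cite{CCM}, which asserts that it can, does not hold as stated. Step (d) of its proof uses the inequality $\|g\circ R-g\|\leq\|g\|\,\|R-\mathrm{Id}\|$ for a linear isometry $R$. This is valid for linear $g$, but fails in the Lipschitz norm for $g(s,t)=|t|$ and small rotations $R$. The results of \cite{CCM} quoted above are not affected.
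\end{remark}

\end{document}
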